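# Discrete uniformization beyond the Gauss–Bonnet inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu, Guo, Luo, Sun and Wu proved that every discrete conformal class on a closed surface $S$ contains a polyhedral metric with any prescribed curvature $K$ satisfying $\sum K_v>2\pi\chi(S)$. We prove existence on the other side of this inequality, in every genus. For total area below $2\pi$, which is a sharp threshold, we obtain ordinary spherical polyhedral metrics, including in a supercritical range. For arbitrary area we show that, away from explicit critical values, the discrete and classical conformal classes define properly homotopic maps to Teichmüller space. On oriented surfaces of positive genus this solves the problem, in every class, for a set of curvatures of density one.

## 1. Introduction

Let $S$ be a closed connected surface and $V\subset S$ a set of $n\ge1$ points. Put $\Sigma=S\setminus V$ and assume $m=-\chi(\Sigma)\ge1$.

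A *polyhedral metric* on $(S,V)$ is glued from hyperbolic, Euclidean or convex spherical triangles with vertex set $V$. Here convex means contained in an open hemisphere. The *chord* of an edge of length $l$ is $2\sinh\frac l2$, $l$ or $2\sin\frac l2$ respectively.

The chords of a Delaunay triangulation of $d$, taken as Penner $\lambda$-lengths, define a cusped hyperbolic structure $D(d)$ in the Teichmüller space $\mathcal T$ of $\Sigma$. Two metrics of the same type are discretely conformal exactly when they have the same $D$ [GLSW, GGLSW, IPW]. Following [BPS], we use this criterion for metrics of different types too. Thus a *discrete conformal class* is a point $p\in\mathcal T$.

For a prescribed curvature $K:V\to(-\infty,2\pi)$ put
$$\theta_v=1-\frac{K_v}{2\pi},\qquad \theta_I=\sum_{v\in I}\theta_v,\qquad a=\frac{2\pi\chi(S)-\sum_v K_v}{4\pi}=\frac{\theta_V-m}{2}.$$
The cone angles are $2\pi\theta_v$. By Gauss–Bonnet, a solution must be hyperbolic, Euclidean or spherical according as $a<0$, $a=0$ or $a>0$. In the last case its area is $A=4\pi a$.

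### Previous results

* For $a<0$, every class contains a unique solution, and the discrete Yamabe flow with surgery converges to it. This is the main theorem of [GGLSW]. The case $a=0$ is [GLSW]. Together they cover the bounded simplex $\theta_V\le m$.
* On the sphere, the case $K=0$ is due to Rivin and Springborn; see [Sp].
* On the sphere with $K>0$ and $a>0$, Izmestiev, Prosanov and Wu [IPW] proved that a solution exists if and only if $a<\min\theta_v$, and that it is unique.
* On the sphere, Liu and Xu [LX] recently proved existence for $0<a<\min(\frac12,\min\theta_v)$, with no sign condition on $K$.

In another direction, [LLRZ] treats noncompact surfaces with $K=0$. The paper [IPW] poses the spherical problem in higher genus as open, and conjectures that uniqueness fails in general. I know of no earlier existence theorem for $a>0$ and $\chi(S)\le0$.

### New results

Call $K$ *noncritical* if $a\ne\theta_I+k$ for all $I\subset V$ and all integers $k\ge0$.

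**Theorem A.** *Let $K$ be noncritical with $0<a<\frac12$, and let $v_1$ be a vertex at which $\theta$ is smallest. Suppose that*
$$\theta_I<a<\theta_I+\theta_{v_1}\quad\text{for some } I\subset V\setminus\{v_1\},\text{ possibly empty.}\tag{1}$$
*Then every discrete conformal class on $(S,V)$ contains a spherical polyhedral metric with curvature $K$.*

*If $a<\min\theta_v$, the area-preserving discrete Yamabe flow with surgery converges to such a metric from every spherical polyhedral metric of area $A$ in the class.*

The existence theorem of [LX] is the case $S=S^2$, $I=\emptyset$.

At area $2\pi$, spherical cone metrics can cease to have convex triangulations. They always have a Voronoi diagram, however, and Section 3 uses it to define $D$ by the same chord formula. Put
$$N(K)=\sum_{I\subset V,\ \theta_I<a}(-1)^{|I|}\binom{m+\lfloor a-\theta_I\rfloor}{m}.$$

**Theorem B.** *Let $S$ be oriented and $K$ noncritical with $a>0$. Let $\mathcal Z$ be the space of isotopy classes of spherical cone metrics with curvature $K$. Let $\Pi:\mathcal Z\to\mathcal T$ assign the classical conformal class.*

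*Then $D:\mathcal Z\to\mathcal T$ is proper and properly homotopic to $\Pi$. If $N(K)\neq0$, every discrete conformal class contains a spherical cone metric with curvature $K$.*

**Corollary C.** *In the setting of Theorem B, every class contains a solution in each of the following cases:*

1. *$a<\min(1,\min\theta_v)$, which is Troyanov's condition [T];*
2. *the genus is positive, $K\le0$ and $a<2$;*
3. *the genus is positive, $K\le 0$, and $K_v\in2\pi\mathbb Z$ for all but at most one $v$.*

*In positive genus, the vectors $\theta\in\mathbb R^V_{>0}$ realized in every class contain a set of asymptotic density one.*

**Proposition D (sharpness).**

1. *In every positive genus there is a class with $n=1$ that contains no spherical polyhedral metric of area at least $2\pi$. So the bound $a<\frac12$ in Theorem A is optimal.*
2. *On the torus, uniqueness fails among spherical polyhedral metrics for arbitrarily small $a>0$.*

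I make no claim for critical $K$, or when neither theorem applies. In particular, I do not obtain the discrete counterpart of the smooth existence theorem [BDM] when $N(K)=0$. No rate of convergence is claimed for the flow.

**Credit for ideas.** Condition (1) and the sublevel argument are finite-dimensional versions of work of Carlotto and Malchiodi [CM, C] on the smooth problem. On the sphere, the degenerations to lunes and hemispheres appear in [IPW, LX]. Theorem B uses Thurston's description of projective structures, the systole inequality of Mondello and Panov [MP], and the degree formula of Chen and Lin [CL]. The new link between the smooth and discrete problems is Lemma 4.

## 2. Proof of Theorem A

### 2.1 Coordinates

Fix $p\in\mathcal T$. We use the following facts from [GLSW] and [IPW, §2]. For nonorientable $S$ they follow by passing to the orientation cover.

The Euclidean polyhedral metrics in the class $p$ form a family $e(u)$, $u\in\mathbb R^V$. By Akiyoshi's finiteness theorem, $\mathbb R^V$ is a finite union of closed semianalytic sets $U_T$, each invariant under adding constants. For $u\in U_T$, the triangulation $T$ is Delaunay for $e(u)$ and its triangles are nondegenerate. Its edges have lengths
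$$\ell_{vw}=\lambda_{vw}e^{u_v+u_w},$$
where the constant $\lambda_{vw}>0$ depends only on the edge.

Let $R(u)$ be the largest circumradius of a Delaunay triangle, so that $R(u+t\mathbf 1)=e^{2t}R(u)$. The set $U=\{R<1\}$ is open and contractible. For $u\in U$, inscribe each triangle in the unit sphere and project it radially. This gives a spherical polyhedral metric $d(u)$, and these are all the spherical polyhedral metrics in the class $p$.

Let $\omega_v(u)$ be the cone angles of $d(u)$. They are continuous and piecewise analytic, hence locally Lipschitz.

Consider one triangle. Denote its chords by $\ell_i$, its spherical sides by $l_i$, and the opposite Euclidean and spherical angles by $\alpha_i$ and $\gamma_i$. Let $\beta_i\in(-\frac\pi2,\frac\pi2)$ be the signed base angle of the isosceles spherical triangle formed by side $i$ and the circumcentre. Napier's rule gives the first of the following identities, and adding angles gives the others:
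$$\sin\beta_i=\frac{\cos\alpha_i}{\sqrt{1-\ell_i^2/4}},\qquad \gamma_i=\beta_j+\beta_k,\qquad \text{area}=2\gamma_i+2\beta_i-\pi.\tag{2}$$

Differentiating the cosine law gives
$$\frac{\partial\gamma_i}{\partial u_j}=\frac{2(1+\cos l_k-\cos l_i-\cos l_j)}{(1+\cos l_k)\sin l_i\sin l_j\sin\gamma_k},$$
which is symmetric in $i,j$. So the locally Lipschitz form $\sum_v(2\pi\theta_v-\omega_v)\,du_v$ is closed. It has a primitive $W$ on $U$.

Let $E=\{x\in\mathbb R^V:\sum x_v=0\}$.

**Lemma 1.** *Let $0<A<2\pi$. For each $x\in E$ there is a unique $t(x)$ such that $u(x)=x+t(x)\mathbf 1$ lies in $U$ and $d(u(x))$ has area $A$. The function $t$ is continuous, and analytic on each $E\cap U_T$.*

*Proof.* Along $x+t\mathbf 1$ the triangulation and its Euclidean angles are fixed. At an edge with opposite angles $\alpha,\alpha'$, the Delaunay condition $\alpha+\alpha'\le\pi$ and (2) give $\beta+\beta'\ge0$. Hence
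$$\frac{d}{dt}(\beta+\beta')=(\tan\beta+\tan\beta')\,\frac d{dt}\log(1-\ell^2/4)^{-1/2}\ge0.$$
The inequality is strict on the sides of the Delaunay cells, where $\alpha+\alpha'<\pi$. By (2), the total area therefore has positive derivative. It tends to $0$ as $t\to-\infty$.

A Delaunay cell of largest circumradius contains its circumcentre in its interior. Otherwise one of its sides would have $\alpha\ge\frac\pi2$ and $\alpha'<\pi-\alpha$. The cell across that side would then have larger circumradius, by the sine law.

As $R\to1$, the radial projection of this cell thus tends to a hemisphere, whose area is $2\pi>A$. The intermediate value and implicit function theorems finish the proof. ∎

Define
$$F(x)=W(u(x)),\qquad G(x)=2\pi\theta-\omega(u(x)).$$
By Gauss–Bonnet, $G(x)\in E$. So the derivative of $t$ drops out of the chain rule, and $\nabla F=G$. The function $F$ is $C^1$ and subanalytic, and $G$ is bounded and locally Lipschitz.

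The zeros of $G$ are the metrics we seek. The *area-preserving Yamabe flow with surgery* is $\dot x=-G(x)$. Equivalently, $\dot u=K-K_{d(u)}+c\mathbf 1$, with the scalar $c$ chosen at each time to preserve area.

### 2.2 Behaviour at infinity

**Lemma 2.** *For $\emptyset\ne I\subsetneq V$,*
$$\sum_{v\in I}G_v(x)\longrightarrow2\pi(\theta_I-a)$$
*uniformly as $L=\min_Ix-\max_{V\setminus I}x\to+\infty$.*

*Proof.* Write $u=u(x)$. All constants below depend only on $p$ and the chosen coordinates, because only finitely many triangulations occur.

The sides of a triangle are proportional to $c_ie^{-u_i}$, where $i$ is the opposite corner and the $c_i$ are bounded above and below. By the triangle inequality, the two smallest corner values of $u$ differ by at most some $C_0$. So the minimum corner values of adjacent triangles differ by at most $C_0$. Since $S$ is connected, in every triangle the two smallest values are at most $\min u+C_1$.

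For $L>C_1$, each triangle therefore has at most one corner in $I$. An edge with an endpoint in $I$ has chord at least $c\,e^{\min_Iu+\min u}$. An edge with no endpoint in $I$ has chord at most $Ce^{\max_{V\setminus I}u+\min u}$. So edges of the second kind are shorter than those of the first by a factor $O(e^{-L})$.

All chords are less than $2$, so triangles with no corner in $I$ have area $o(1)$. At a corner $i$ in $I$ we have $\alpha_i\to0$. By (2), $\beta_i\to\frac\pi2$, and that triangle has area $2\gamma_i+o(1)$. Summing over all triangles gives
$$4\pi a=2\sum_{v\in I}\omega_v+o(1).\qquad∎$$

If $n=1$, then $E=\{0\}$ and Theorem A follows from Lemma 1. Assume $n\ge2$.

Order the coordinates of $x\in E$ as $x_{(1)}\ge\dots\ge x_{(n)}$. Let $I_j$ be the set of the first $j$ vertices, and put $\delta_j=x_{(j)}-x_{(j+1)}$. With $e_J=\mathbf 1_J-\frac{|J|}n\mathbf 1$, we have $x=\sum_{j<n}\delta_je_{I_j}$. Put
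$$\|x\|=\sum_j\delta_j,\qquad \Lambda(x)=2\pi\sum_j\delta_j(\theta_{I_j}-a).$$

Now $\langle x,G(x)\rangle=\sum_j\delta_j\sum_{v\in I_j}G_v(x)$. Apply Lemma 2 to the large $\delta_j$ and the boundedness of $G$ to the others. Then integrate along rays. As $\|x\|\to\infty$, this gives
$$\langle x,G(x)\rangle=\Lambda(x)+o(\|x\|),\qquad F(x)=\Lambda(x)+o(\|x\|).\tag{3}$$
Since $K$ is noncritical, Lemma 2 applied to the largest $\delta_j$ also gives
$$|G|\ge c>0\quad\text{outside a compact set.}\tag{4}$$

### 2.3 The case $a<\min\theta_v$

Here $\Lambda(x)\ge c\|x\|$. By (3), $-G$ points inward on all large round spheres. So every trajectory exists for all positive time and is bounded.

Bounded gradient trajectories of a $C^1$ subanalytic function have finite length, by the Łojasiewicz–Kurdyka theorem [Ku]. Each trajectory therefore converges, and its limit is a zero of $G$.

### 2.4 The case where (1) holds with $I\neq\emptyset$

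Let $\Gamma$ be the simplicial complex whose faces are the sets $J\subset V$ with $\theta_J<a$. It contains $v_1$. It does not contain $V$, because $\theta_V=m+2a$.

The faces outside the closed star of $v_1$ are exactly the sets satisfying (1). Since $\theta_{v_1}$ is minimal, each of these is a maximal face whose boundary lies in the star. Collapsing the star gives a wedge of at least one sphere. So $\Gamma$ is not contractible.

The sphere $\{\|x\|=1\}$ is a simplicial complex with vertices $e_J$, whose simplices correspond to chains of proper nonempty subsets. The vertices with $\theta_J<a$ span a subcomplex $\Gamma'$, the barycentric subdivision of $\Gamma$.

Let $\Omega$ be the set of $x$ such that $\delta_j>0$ for some $j$ with $\theta_{I_j}<a$. Discard the terms with $\theta_{I_j}>a$ from $\sum\delta_je_{I_j}$ and normalize. This defines a continuous map $q:\Omega\to\Gamma'$ with $q(sx)=x$ for $x\in\Gamma'$ and $s>0$.

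Outside $\Omega$ we have $\Lambda(x)\ge c\|x\|$, so $F$ is bounded below there. Thus $\{F\le-b\}\subset\Omega$ for large $b$. Since $\Lambda<0$ on $\Gamma'$, (3) gives $s\Gamma'\subset\{F\le-b\}$ for large $s$. So the identity of $\Gamma'$ factors through $\{F\le -b\}$.

Suppose $G$ has no zero. By (4), $|G|$ is bounded away from zero on $E$. The flow of $-G/|G|^2$ is then complete and lowers $F$ at unit speed, so it retracts $E$ onto $\{F\le-b\}$. This makes $\Gamma'$ contractible, a contradiction. Theorem A is proved. ∎

## 3. The discrete conformal class of a spherical cone metric

From now on $S$ is oriented. Let $g$ be any metric of curvature $1$ on $\Sigma$ with cone points at $V$. Completing the universal cover $\tilde\Sigma$ adds a set $\tilde V$ of points over $V$. The developing map $f:\tilde\Sigma\to S^2\subset\mathbb R^3$ extends to $\tilde V$.

For $x\in\tilde\Sigma$, let $r(x)$ be the distance to $\tilde V$ and $P(x)$ the set of nearest points of $\tilde V$. We have $r(x)<\pi$. Otherwise $\tilde\Sigma$, which is conformally a disc, would contain a copy of $\mathbb C$. So $f$ maps the ball $B_x=B(x,r(x))$ bijectively onto a round disc, and maps $P(x)$ injectively to its boundary circle.

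The points with $|P(x)|\ge2$ project to the *Voronoi graph*. This is a finite graph whose complement consists of discs, each containing one point of $V$ [MP, §4]. Its dual is a cell decomposition of $(S,V)$. The lifted cells have vertex sets $P(x)$ with $|P(x)|\ge3$. Call any triangulation refining this decomposition *Delaunay*.

**Definition.** $D(g)\in\mathcal T$ is the hyperbolic structure obtained by giving each edge $[b,c]$ of a Delaunay triangulation the $\lambda$-length $|f(b)-f(c)|$.

By Ptolemy's theorem, $D(g)$ does not depend on the refinement. For polyhedral $g$ it is the usual discrete conformal class.

**Lemma 3.** *Suppose $g_k\to g$ smoothly on compact subsets of $\Sigma$, and the identity maps $(S,g_k)\to(S,g)$ have bi-Lipschitz constants tending to $1$. Then $D(g_k)\to D(g)$.*

*Proof.* It suffices to prove this along a subsequence of any given subsequence. Let $T_k$ be Delaunay for $g_k$. Lift each of its $2m$ triangles. The $i$-th lift has its vertices in $P_k(x_k^i)$ for some $x^i_k$.

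Distinct points of $\tilde V$ are uniformly separated, so the $x_k^i$ project to a fixed compact subset of $\Sigma$. We may therefore choose the lifts and a subsequence so that $x_k^i\to x^i$.

Project to $S$ the three shortest paths from $x_k^i$ to the vertices of its triangle. By Arzelà–Ascoli, we may assume they converge uniformly to $g$-shortest paths to $V$. Each component of the preimage of a small ball about a point of $V$ contains just one point of $\tilde V$. So the endpoints of the lifted paths are eventually constant, and they lie in $P(x^i)$.

Thus $T_k$ is eventually a fixed triangulation, and it is Delaunay for $g$. The suitably normalized developing maps converge on $\tilde\Sigma$. Being uniformly Lipschitz, they also converge on $\tilde V$. So the $\lambda$-lengths converge. ∎

### Thurston's description of $D(g)$

A *round disc* in $\tilde\Sigma$ is an open set that $f$ maps homeomorphically onto a round disc. For $|P(x)|\ge2$, the *core* of $B_x$ is the convex hull of $P(x)$ in the Poincaré metric of $B_x$. These $B_x$ are the maximal round discs, and $P(x)$ is the set of ideal points of $B_x$. We use two standard facts ([KP]; see also [Du, §4]):

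* The cores partition $\tilde\Sigma$.
* Let $\rho$ be the *Thurston metric*, which on the core of $B_x$ is the Poincaré metric of $B_x$. On any round disc, $\rho$ is at most the Poincaré metric of that disc.

At a Voronoi vertex the core is an ideal polygon. Along a Voronoi edge with $P(x)=\{b,c\}$, the cores are circular arcs from $b$ to $c$. We call these arcs *leaves*; they fill a *crescent*. In a Möbius coordinate $z$ with $f(b)=0$ and $f(c)=\infty$, the leaves are rays and $\rho=|dz|/|z|$.

Collapse each crescent by $z\mapsto|z|$. This glues the ideal polygons into a hyperbolic surface. Its shears are the logarithms of the moduli of the cross-ratios of the developed vertices. These moduli are the corresponding ratios of chords, so the surface is $D(g)$.

We obtain a locally Lipschitz map $\kappa:\Sigma\to D(g)$ in the homotopy class of the marking. It is a local $\rho$-isometry on the polygons, whose total $\rho$-area is $2\pi m$. On the crescents,
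$$|d\kappa(\xi)|=|\xi|_\rho\,\bigl|\cos\angle(\xi,\text{leaf})\bigr|.\tag{5}$$

## 4. Conformally short curves are discretely short

For $\tau\in\mathcal T$, let $\ell_\gamma(\tau)$ be the hyperbolic length of the closed geodesic in the class $\gamma$.

**Lemma 4.** *For all $\Theta,\delta>0$ there is $\varepsilon>0$ with the following property. If $g$ is a spherical cone metric with $\theta_V\le\Theta$, and $\gamma$ is a simple closed geodesic of $\Pi(g)$ with $\ell_\gamma(\Pi(g))<\varepsilon$, then $\ell_\gamma(D(g))<\delta$.*

*Proof.* Take $g_k,\gamma_k$ with $\ell_k=\ell_{\gamma_k}(\Pi(g_k))\to0$. We show that $\ell_{\gamma_k}(D(g_k))\to0$ along a subsequence. Let $h_k$ be the complete hyperbolic metric on $\Sigma$ conformal to $g_k$. With $M=2\pi\Theta$, we have $\operatorname{area}(g_k)+2\pi m\le M$.

**Step 1: a long cylinder of small area.** Use the coordinate $\zeta=t+is$, $s\in\mathbb R/2\pi\mathbb Z$, on the collar of $\gamma_k$. For large $k$ the collar contains $\{|t|<\ell_k^{-1/2}\}$, and there
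$$h_k=e^{2\eta_k}|d\zeta|^2,\qquad e^{\eta_k}=\frac{\ell_k}{2\pi}\sec\frac{\ell_kt}{2\pi}.$$
The first two derivatives of $\eta_k$ tend to zero uniformly on this set.

Cut this set into about $\ell_k^{-1/4}$ equal cylinders. By the pigeonhole principle, one of them, after translation $C_k=\{|t|<L_k\}$ with $L_k\to\infty$, satisfies
$$\operatorname{area}_{g_k}(C_k)+\operatorname{area}_{\rho_k}(C_k\cap\text{polygons})\to0.\tag{6}$$

Write $g_k=e^{2w_k}|d\zeta|^2$, so that $\Delta w_k=-e^{2w_k}$. Dufresnoy's inequality [H, Ch. 6] says the following. If a meromorphic function on the unit disc has spherical area $4\pi\sigma$, with $\sigma<1$, then its squared spherical derivative at $0$ is at most $\sigma/(1-\sigma)$. Applied to the developing maps, it gives $e^{w_k}\to0$ uniformly on $|t|<L_k-1$.

**Step 2: a gradient bound.** On $\Sigma$ write $g_k=e^{2u_k}h_k$. Then $-\Delta_{h_k}u_k=1+e^{2u_k}$, and the right side has integral at most $M$. Also $u_k\to-\infty$ at the punctures, so the superlevel sets are compact.

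The divergence theorem gives $\int_{\{u_k=c\}}|\nabla u_k|\le M$ for regular values $c$. By the coarea formula,
$$\int_{\{c<u_k<c'\}}|\nabla u_k|^2\le M(c'-c).\tag{7}$$
The left side is conformally invariant.

Consider a unit $\zeta$-disc with centre $\zeta_0$ in $\{|t|<L_k-2\}$. On it $u_k=w_k-\eta_k$ has Laplacian tending to zero. Subtracting a Newtonian potential, we can write $u_k=\operatorname{Re}\Phi+b$ for large $k$, with $\Phi$ holomorphic and $|b|,|\nabla b|\le1$.

By Bloch's theorem, $\Phi$ maps some subdomain $O$ bijectively onto a disc of radius $R=|\Phi'(\zeta_0)|/4$. On $O$, the values of $u_k$ lie in an interval of length $2R+2$. So (7) gives
$$\pi R^2=\int_O|\nabla\operatorname{Re}\Phi|^2\le2M(2R+2)+2\pi.$$
Hence $|\nabla w_k|\le C(M)$ on $|t|<L_k-2$.

**Step 3: the limit.** By elliptic estimates, a subsequence of $w_k-w_k(0)$ converges in $C^1_{\rm loc}$. The limit is a harmonic function on the infinite cylinder with bounded gradient, so it equals $\alpha t$ for some $\alpha\in\mathbb R$.

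Lift $C_k$ to a strip in $\tilde\Sigma$. There the developing map $f_k$ has holomorphic Schwarzian derivative $2\bigl((w_k)_{\zeta\zeta}-(w_k)_\zeta^2\bigr)$. These Schwarzians converge to $-\alpha^2/2$ as distributions, hence locally uniformly.

Compose each $f_k$ with a Möbius map; this does not affect round discs, leaves or $\rho_k$. We can then assume that $f_k\to f$ locally uniformly on $\mathbb C$, where
$$f(\zeta)=e^{\alpha\zeta}\ \text{ if }\alpha\ne0,\qquad f(\zeta)=\zeta\ \text{ if }\alpha=0.$$
The map $f$ is a covering of $\hat{\mathbb C}\setminus X$, where $X=\{0,\infty\}$ or $X=\{\infty\}$ respectively.

**Step 4: on the crescents, $|d\kappa_k(\partial_s)|\to0$ uniformly for $0\le t\le1$.** Suppose not. Along a subsequence there are crescent points $y_k\to y$ in the strip at which $|d\kappa_k(\partial_s)|\ge c>0$. By (5), the density $\rho_k(y_k)$ is at least $c$.

Fix a small round disc $D'$ about $f(y)$ whose closure misses $X$. For large $k$ it lifts under $f_k$ to a round disc containing $y_k$. So $\rho_k(y_k)$ is also bounded above.

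Let $B_k$ be the maximal disc whose core is the leaf through $y_k$. Then $f_k(B_k)$ is the image of the unit disc under a Möbius map
$$M_k(z)=f_k(y_k)+\frac{r_kz}{1-c_kz},$$
which we normalize so that the developed leaf is $M_k((-1,1))$. Since $\rho_k(y_k)=2|f_k'(y_k)|/|r_k|$, the numbers $|r_k|$ are bounded above and away from zero.

The $c_k$ are bounded too. Otherwise, along a subsequence, the complement of $f_k(B_k)$ shrinks to $f(y)$, so that $f_k(B_k)\cup D'=\hat{\mathbb C}$. The inverse branches of $f_k$ on these two discs agree at $f_k(y_k)$, hence on the connected intersection. They would embed $\hat{\mathbb C}$ in $\tilde\Sigma$, which is impossible.

So a subsequence of $M_k$ converges to a Möbius map $M_\infty$. We claim that each of the arcs $M_\infty([0,1])$ and $M_\infty([-1,0])$ meets $X$. An arc missing $X$ would lift under $f$ to a compact path starting at $y$. For large $k$ the corresponding closed half-leaf would then lift under $f_k$ to a compact path in the strip starting at $y_k$. But that half-leaf ends at a point of $\tilde V$. This proves the claim.

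The two arcs meet only at $f(y)\notin X$. So $X=\{0,\infty\}$, and $M_\infty([-1,1])$ lies on a line through $0$. Since $f(\zeta)=e^{\alpha\zeta}$ with $\alpha$ real, the direction of the leaf at $y_k$ tends to $\pm\partial_t$. By (5) and the upper bound on $\rho_k(y_k)$, we get $|d\kappa_k(\partial_s)|\to0$ at $y_k$. This is a contradiction.

**Step 5: conclusion.** Each circle $\{t=\text{const}\}$ represents $\gamma_k$. Average over $0\le t\le1$, using Step 4 on the crescents and Cauchy–Schwarz on the polygons:
$$\ell_{\gamma_k}(D(g_k))\le\int_0^1\!\!\int_0^{2\pi}|d\kappa_k(\partial_s)|\,ds\,dt\le o(1)+\bigl(2\pi\operatorname{area}_{\rho_k}(C_k\cap\text{polygons})\bigr)^{1/2}.$$
By (6), this tends to $0$. ∎

## 5. Proof of Theorem B and Corollary C

### 5.1 The smooth problem

Choose smooth metrics $\sigma_\tau$ of area $1$ on $S$, depending continuously in $C^\infty$ on $\tau\in\mathcal T$, such that $(S,V,\sigma_\tau)$ has conformal class $\tau$. They exist because the universal marked curve over the contractible space $\mathcal T$ is smoothly trivial.

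Let $k_\tau$ be the Gauss curvature of $\sigma_\tau$. Let $\varphi_\tau$ be the mean-zero solution of
$$\Delta_\tau\varphi_\tau=k_\tau-A+2\pi\sum_v(\theta_v-1)\delta_v,$$
and put $Q_\tau=e^{2\varphi_\tau}$. Near $v$, this weight is comparable to $\operatorname{dist}(\cdot,v)^{2\theta_v-2}$, so it lies in $L^q$ for some $q>1$. By the standard expansion of Green's function, $Q_{\tau'}/Q_\tau\to1$ uniformly as $\tau'\to\tau$.

The spherical cone metrics with curvature $K$ conformal to $\sigma_\tau$ are exactly the metrics
$$g=\frac{A\,Q_\tau e^\psi}{\int Q_\tau e^\psi}\,\sigma_\tau,\qquad\text{where}\qquad \psi=\mathcal K(\tau,\psi):=8\pi a\,(-\Delta_\tau)^{-1}\Bigl(\frac{Q_\tau e^\psi}{\int Q_\tau e^\psi}-1\Bigr).$$
Here the inverse Laplacian takes mean-zero values.

Identify $\mathcal T$ with $\mathbb R^d$. By $W^{2,q}$ estimates, $\mathcal K:\mathbb R^d\times C^0(S)\to C^0(S)$ is continuous and maps bounded sets to precompact sets. We topologize $\mathcal Z$ as the closed set $\{(\tau,\psi):\psi=\mathcal K(\tau,\psi)\}$. Then $\Pi(\tau,\psi)=\tau$. By elliptic regularity and Lemma 3, $D$ is continuous.

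We quote two theorems, both for noncritical $K$ with $a>0$.

* **Chen–Lin [CL].** For fixed $\tau$ the solutions form a bounded set. The Leray–Schauder degree of $\mathrm{id}-\mathcal K(\tau,\cdot)$ on a large ball is the sum of the coefficients of the powers $x^b$, $b<a$, in
$$(1-x)^{-m}\prod_v(1-x^{\theta_v}).\tag{8}$$
This sum is $N(K)$. In their notation, $\rho=8\pi a$ and $\alpha_v=\theta_v-1>-1$. By elliptic regularity, the degree is the same in the usual function spaces.

* **Mondello–Panov [MP, Theorem C].** Suppose $d>0$. If $\Pi(g)$ ranges over a compact set, there is $s_0>0$ such that the $g$-balls of radius $s_0$ about the points of $V$ are disjoint standard cones. Their non-bubbling hypothesis is our noncriticality.

If $d=0$, Theorem B follows from the first statement. Assume $d>0$. The next lemma is the properness theorem of [MP] in the topology we need.

**Lemma 5.** *$\Pi:\mathcal Z\to\mathcal T$ is proper.*

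*Proof.* Let $(\tau_k,\psi_k)\in\mathcal Z$ with $\tau_k\to\tau$, and let $g_k$ be the corresponding metrics. Fix a small $\eta<s_0/2$. Let $Y_k$ be the set of points at $g_k$-distance at least $\eta$ from $V$.

We first bound the injectivity radius on $Y_k$ from below. Near $\partial Y_k$ the geometry is that of fixed cones. Every point of $Y_k$ is joined to $\partial Y_k$ by a path in $Y_k$ of length less than $\pi$. For $y,y'\in Y_k$ at distance at most $\eta/2$, volume comparison gives
$$\operatorname{area}B(y',\eta/2)\le\operatorname{area}B(y,\eta)\le4\operatorname{area}B(y,\eta/2).$$
So the areas of the $\eta/2$-balls centred in $Y_k$ are bounded below. By the local estimate of Cheeger, Gromov and Taylor [CGT], the injectivity radius on $Y_k$ is at least some $\iota\in(0,\eta)$ independent of $k$.

A simple closed curve in $\Sigma$ of length less than $\iota$ thus lies in an embedded smooth ball of radius $\iota$, or in a standard cone of radius $\eta$. In both cases it bounds a disc of area at most $C\eta^2$ with at most one marked point.

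Given $x_0\in S$, take a coordinate disc $\{|z|\le1\}$ centred at $x_0$ with no marked point except possibly $x_0$. By the length–area inequality, some circle $|z|=r_k\in(r,1)$ has $g_k$-length at most $C(\log\frac1r)^{-1/2}$. For small $r$, independent of $k$, this is less than $\iota$.

The disc of small area bounded by this circle must be $\{|z|<r_k\}$, since otherwise $S$ would be a sphere with at most two marked points. As $\eta$ was arbitrary, no weak limit of the area measures of $g_k$ has an atom.

Now $\psi_k$ is twice the Green potential of the area measure of $g_k$. By the Brezis–Merle inequality [BM], the absence of atoms implies that $e^{|\psi_k|}$ is bounded in $L^{q'}$ for every finite $q'$. Jensen's inequality gives $\int Q_{\tau_k}e^{\psi_k}\ge1$. Hence $\Delta_{\tau_k}\psi_k$ is bounded in $L^{q''}$ for some $q''>1$, and $\psi_k$ is precompact in $C^0$. ∎

### 5.2 The homotopy

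Any two points of $\mathcal T$ are joined by a unique Weil–Petersson geodesic, which depends continuously on its endpoints. The functions $\ell_\gamma$ are convex along these geodesics [W].

Let $H_t(z)$, $0\le t\le1$, be the geodesic from $\Pi(z)$ to $D(z)$. The mapping class group acts on the set $\mathcal Z$, and each $H_t$ is equivariant.

**Lemma 6.** *$H:[0,1]\times\mathcal Z\to\mathcal T$ is proper.*

*Proof.* Let $C\subset\mathcal T$ be compact. Let $\delta>0$ be a lower bound for the lengths of closed geodesics on surfaces in $C$. Take $\varepsilon\le\delta$ from Lemma 4.

Suppose $H_t(z)\in C$. Then $\Pi(z)$ has no simple closed geodesic shorter than $\varepsilon$. Such a curve would be shorter than $\delta$ at both $\Pi(z)$ and $D(z)$, and so by convexity at $H_t(z)$.

By Mumford's compactness theorem, there is a fixed compact set $C_1\subset\mathcal T$ such that $\Pi(z)\in\phi C_1$ for some mapping class $\phi$. The set $C_2=H([0,1]\times\Pi^{-1}(C_1))$ is compact by Lemma 5. By equivariance, $\phi C_2$ meets $C$.

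The action on $\mathcal T$ is properly discontinuous, so only finitely many $\phi$ have this property. Thus $\Pi(z)$ lies in a fixed compact set. By Lemma 5, so does $z$. ∎

This proves the first assertion of Theorem B.

### 5.3 The degree

Fix $p\in\mathcal T$. By Lemma 6 we can choose a product of open balls $O\subset\mathbb R^d\times C^0(S)$, centred at $(p,0)$, that contains every $z$ with $H_t(z)=p$ for some $t$.

The set $\mathcal Z\cap\overline O$ is compact. By Tietze's theorem, $H$ extends from $[0,1]\times(\mathcal Z\cap\overline O)$ to a bounded continuous map $\hat H:[0,1]\times\overline O\to\mathbb R^d$ with $\hat H_0(\tau,\psi)=\tau$. Put
$$\Psi_t(\tau,\psi)=\bigl(\hat H_t(\tau,\psi)-p,\ \psi-\mathcal K(\tau,\psi)\bigr).$$
This is a homotopy of compact perturbations of the identity, with no zeros on $\partial O$.

In $\Psi_0$ we may deform $\mathcal K(\tau,\psi)$ to $\mathcal K(p,\psi)$ through $\mathcal K((1-s)\tau+sp,\psi)$ without changing the zero set. The product formula and Chen–Lin's theorem give
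$$\deg(\Psi_1,O,0)=\deg(\Psi_0,O,0)=N(K).$$
If $N(K)\ne0$, then $\Psi_1$ has a zero. That zero is a point $z\in\mathcal Z$ with $D(z)=p$. Theorem B is proved. ∎

### 5.4 Proof of Corollary C

In case 1, $N=1$.

In case 2, $N=1$ if $a<1$. If $1<a<2$, then
$$N=m+1-\#\{v:\theta_v<a\}\ge1-\chi(S)>0.$$

In case 3, let $v_0$ be the exceptional vertex, or any vertex if there is none. The series (8) equals $\frac{1-x^{\theta_{v_0}}}{1-x}\sum_{j\ge0}c_jx^j$ with $c_0=1$ and all $c_j\ge0$. Hence
$$N=\sum_jc_j\,\#\{k\in\mathbb Z_{\ge0}:a-j-\theta_{v_0}<k<a-j\}.$$
This is positive, because $j=0$, $k=\lfloor a\rfloor$ contributes.

Finally, the definition of $N$ gives $N=c(\theta)+O((1+\theta_V)^{m-1})$, where
$$c(\theta)=\frac1{m!}\sum_I(-1)^{|I|}\Bigl(\frac{\theta_V}2-\theta_I\Bigr)_+^m=\frac1{(m-n)!}\int_{\prod_v[0,\theta_v]}\Bigl(\frac{\theta_V}2-\sum_vx_v\Bigr)_+^{m-n}dx.$$
Here $m-n=-\chi(S)\ge0$, and $t_+^0$ denotes the indicator of $t>0$.

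The function $c$ is continuous, positive and homogeneous of degree $m$ on $\mathbb R_{>0}^V$. So $N>0$ far from the origin, uniformly over any compact set of directions in the open orthant. The critical vectors lie on countably many hyperplanes. The density statement follows. ∎

## 6. Proof of Proposition D

**1.** For $h\ge1$, glue opposite sides of a regular Euclidean $4h$-gon. This gives a surface of genus $h$ with one vertex and one Delaunay cell. Since $n=1$, all Euclidean polyhedral metrics in its class are similar.

By §2.1, every spherical polyhedral metric in the class is glued from a single polygon contained in an open hemisphere. Its area is therefore less than $2\pi$. On the other hand, (1) holds for every $a>0$ when $n=1$, since $\theta=m+2a>a$.

**2.** Fix a small $\epsilon>0$. With indices in $\mathbb Z/4$, put
$$(x_0,x_1,x_2,x_3)=(\epsilon,\,3\epsilon,\,\epsilon,\,\tfrac32\epsilon),\qquad y_i=\frac{2\sqrt{x_ix_{i+1}}}{3\epsilon}.$$
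Take the Euclidean isosceles trapezoid with parallel sides $x_i,x_{i+1}$ and legs $y_i$, and glue its two legs together. Glue the four resulting annuli cyclically. This gives a torus with vertices $v_0,\dots,v_3$ and a loop of length $x_i$ at $v_i$.

For small $\epsilon$, each trapezoid contains its circumcentre in its interior, and its circumradius is close to $y_i/2<1$. So the trapezoids are Delaunay cells, and radial projection gives a spherical polyhedral metric $d$. Its area tends to $0$ with $\epsilon$.

Define $d'$ in the same way with $x_1$ and $x_3$ exchanged. The diagonals have length $\sqrt{x_ix_{i+1}+y_i^2}$. So in both metrics every chord from $v_i$ to $v_j$ is $\sqrt{x_ix_j}$ times a constant depending only on the edge and $\epsilon$. Thus $d$ and $d'$ are discretely conformal.

Two chords of lengths $x,y$ meeting at Euclidean angle $\beta$ project to orthogonal arcs exactly when $\cos\beta=xy/4$. At a parallel side $x=t\epsilon$ opposite the side $\epsilon$, we have $\cos\beta=(x-\epsilon)/(2y)$ and $y^2=4t/9$. The condition becomes
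$$2(t-1)=\tfrac49t^2,$$
whose roots are $t=3$ and $t=\frac32$.

So both metrics have cone angle $2\pi$ at $v_1$ and $v_3$. At $v_0$ and at $v_2$, the same four corner angles occur in both metrics. Hence $d$ and $d'$ have the same curvature. They are distinct, because their Delaunay loops at $v_1$ have different lengths. ∎

## References

* [BDM] D. Bartolucci, F. De Marchis, A. Malchiodi, *Supercritical conformal metrics on surfaces with conical singularities*, IMRN (2011).
* [BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. PDE 16 (1991).
* [BPS] A. Bobenko, U. Pinkall, B. Springborn, *Discrete conformal maps and ideal hyperbolic polyhedra*, Geom. Topol. 19 (2015).
* [C] A. Carlotto, *On the solvability of singular Liouville equations on compact surfaces of arbitrary genus*, Trans. AMS 366 (2014).
* [CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982).
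* [CL] C.-C. Chen, C.-S. Lin, *Mean field equation of Liouville type with singular data: topological degree*, Comm. Pure Appl. Math. 68 (2015).
* [CM] A. Carlotto, A. Malchiodi, *Weighted barycentric sets and singular Liouville equations on compact surfaces*, J. Funct. Anal. 262 (2012).
* [Du] D. Dumas, *Complex projective structures*, Handbook of Teichmüller Theory II; arXiv:0902.1951.
* [GGLSW] X. Gu, R. Guo, F. Luo, J. Sun, T. Wu, *A discrete uniformization theorem for polyhedral surfaces II*, J. Differential Geom. 109 (2018).
* [GLSW] X. Gu, F. Luo, J. Sun, T. Wu, *A discrete uniformization theorem for polyhedral surfaces*, J. Differential Geom. 109 (2018).
* [H] W. Hayman, *Meromorphic Functions*, Oxford, 1964.
* [IPW] I. Izmestiev, R. Prosanov, T. Wu, *Prescribed curvature problem for discrete conformality on convex spherical cone-metrics*, Adv. Math. 437 (2024).
* [KP] R. Kulkarni, U. Pinkall, *A canonical metric for Möbius structures and its applications*, Math. Z. 216 (1994).
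* [Ku] K. Kurdyka, *On gradients of functions definable in o-minimal structures*, Ann. Inst. Fourier 48 (1998).
* [LLRZ] F. Luo, Y. Luo, Z. Rao, X. Zhao, *Discrete uniformization of polyhedral surfaces*, arXiv:2608.22491.
* [LX] C. Liu, X. Xu, *Prescribed combinatorial curvature beyond positivity for spherical vertex scalings on the sphere*, arXiv:2611.04478.
* [MP] G. Mondello, D. Panov, *Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components*, GAFA 29 (2019); arXiv:1807.04373.
* [Sp] B. Springborn, *Ideal hyperbolic polyhedra and discrete uniformization*, Discrete Comput. Geom. 64 (2020).
* [T] M. Troyanov, *Prescribing curvature on compact surfaces with conical singularities*, Trans. AMS 324 (1991).
* [W] S. Wolpert, *Geodesic length functions and the Nielsen problem*, J. Differential Geom. 25 (1987).
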